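\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mc}{\mathcal}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\nrm}{\lVert}{\rVert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Complex interpolation of Sobolev spaces at the endpoints}
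\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the complex interpolation spaces between $C$ and $C^1$ and between $L^1$ and $W^{1,1}$ on an interval. Their norms are given by a supremum and an infimum, respectively, of explicit weighted Gagliardo seminorms. Behind both results is a general principle: between a Banach function space on an interval and the first order Sobolev space over a second one, the complex method coincides with the $\ell^2$-interpolation method. No boundedness of maximal operators or singular integrals is assumed.

In all dimensions, we extend the interpolation formula for Bessel potential spaces to the case in which the endpoint of lower smoothness is $W^{m,1}$, and we describe the spaces between $L^\infty$ and $W^{1,2}$. We also show that Peetre's theorem on the interpolation of intersections fails for the complex method.
\end{abstract}

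\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For $p\in(1,\infty)$, the complex interpolation spaces between $L^p$ and $W^{1,p}$ have been known since the beginnings of interpolation theory. The main goal of this article is to determine them, in one variable, for $p=1$ and $p=\infty$. The general form of the answer uses the sequence structures of Lindemulder and Lorist \cite{LL24}. We start with its two most concrete cases.

\subsection{The endpoint problem}
The real method produces Besov spaces from the couple $(L^p,W^{1,p})$ for every $p\in[1,\infty]$. For Calder\'on's complex method \cite{Ca64} one has the Bessel potential spaces
\[
[L^p,W^{1,p}]_\theta=H^{\theta,p},\qquad p\in(1,\infty).
\]
This formula rests on the boundedness of the imaginary powers of the Laplacian, which fails at the endpoints. One can recover a formula by passing to Hardy, $\mathrm{BMO}$ or H\"older--Zygmund spaces (see \cite{FJ90,KMM07}), but this changes the couple.

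Much less is known about the original endpoint spaces. Milman \cite{Mi84} proved that the complex interpolation spaces between $W^{m,1}(\R^d)$ and $W^{m,p}(\R^d)$ are the expected Sobolev spaces for $p<\infty$. Curc\u a \cite{Cu24}, answering a question of Jones, showed that this fails for $p=\infty$, $m\geq1$ and $d\geq 2$. Questions on complex interpolation with the endpoint $BV$ are raised in \cite[Section 1.4]{BCCS22}, see also \cite{Ga26}. We are not aware of any earlier description of $[C,C^1]_\theta$ or $[L^1,W^{1,1}]_\theta$, even on an interval.

Function spaces are taken over $[0,1]$ unless another domain is indicated. For a positive function $\omega$ with $\omega,\omega^{-1}\in L^1$ we define
\[
[f]_{\theta,\omega}^2:=\iint_{0<x<y<1}
\frac{\abs{f(x)-f(y)}^2\,\omega(x)\,\omega(y)}
{\bigl(\int_x^y\omega\bigr)^{1+\theta}\bigl(\int_x^y\omega^{-1}\bigr)^{\theta}}\dd x\dd y.
\]
For $\omega=1$ this is the Gagliardo seminorm of $H^{\theta,2}$. We write $[\,\cdot\,,\cdot\,]^\theta$ for the upper complex method.

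\begin{theorem}\label{thm:explicit}
Let $\theta\in(0,1)$.
\begin{enumerate}[(i)]
\item\label{it:C} For $f\in L^\infty$ we have
\[
\nrm{f}_{[L^\infty,W^{1,\infty}]^\theta}\eqsim_\theta \nrm{f}_{L^\infty}+\sup\Bigl\{[f]_{\theta,\omega}:\int_0^1\omega\leq1\Bigr\},
\]
and $[C,C^1]_\theta$ is the closure of $C^1$ in this norm.
\item\label{it:L} For $f\in L^1$ we have
\[
\nrm{f}_{[L^1,W^{1,1}]_\theta}\eqsim_\theta \nrm{f}_{L^1}+\inf\Bigl\{[f]_{\theta,\omega}:\int_0^1\omega^{-1}\leq1\Bigr\}.
\]
\end{enumerate}
\end{theorem}

The space in \ref{it:C} differs in nature from the classical smoothness spaces: membership cannot be decided from the size of the oscillations of $f$ on intervals (see Example~\ref{ex:cantor}).

\subsection{The complex method as an $\ell^2$-method}
Kunstmann's $\ell^q$-interpolation method \cite{Ku15} produces the Triebel--Lizorkin spaces $F^\theta_{p,q}$ from $(L^p,W^{1,p})$ when $p,q\in(1,\infty)$. For $q=2$ it thus agrees with the complex method on this couple, by the Littlewood--Paley theorem. The two methods also agree on all couples of Banach function spaces \cite[Example 3.21]{LL24}. Our main result shows that, in one variable, they agree on Sobolev couples even when no Littlewood--Paley theory is available.

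For a Banach function space $E$, let $W^1E$ be the space of all $f\in W^{1,1}$ with $\nrm{f}_E+\nrm{f'}_E<\infty$. Given a function $f$ and a sequence $(f_k)_{k\in\Z}$ in $W^{1,1}$, we set
\begin{equation}\label{eq:S}
S_0:=\Bigl(\sum_{k\in\Z}\ee^{2k\theta}\abs{f-f_k}^2\Bigr)^{1/2},\qquad
S_1:=\Bigl(\sum_{k\in\Z}\ee^{-2k(1-\theta)}\abs{f_k'}^2\Bigr)^{1/2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $E_0$ and $E_1$ be Banach function spaces over $[0,1]$ with $L^\infty\hookrightarrow E_j\hookrightarrow L^1$ for $j=0,1$ and let $\theta\in(0,1)$. Then
\[
[E_0,W^1E_1]_\theta=(E_0,W^1E_1)_{\theta,\ell^2}.
\]
Equivalently, for $f$ in the dense subspace $W^1E_1$ we have
\begin{equation}\label{eq:main}
\nrm{f}_{[E_0,W^1E_1]_\theta}\eqsim \nrm{f}_{E_0}+\inf_{(f_k)}\bigl(\nrm{S_0}_{E_0}+\nrm{S_1}_{E_1}\bigr),
\end{equation}
with constants depending only on $\theta$ and the norms of the embeddings.
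\end{theorem}

This covers $(L^{p_0},W^{1,p_1})$ for all $p_0,p_1\in[1,\infty]$, as well as Orlicz and Morrey spaces and weights outside the Muckenhoupt classes.

Let us indicate the difficulty. In the periodic form of the complex method, $f$ is the value at $\theta$ of a function $F(z)=\sum_k\ee^{kz}u_k$. The boundary norms of $F$ control, as a function of $x$, the $L^1(\T)$-norm of $t\mapsto F(it)(x)$, and similarly for the derivative on the line $\re z=1$. The $\ell^2$-method asks for the $L^2(\T)$-norm instead. For Banach function spaces one can modify $F$ separately at each point $x$, but this destroys the control of the derivative.

We will show that the $L^1(\T)$-norms already suffice to estimate $f$ in the interpolation space of \emph{every} weighted Hilbert couple, uniformly in the weights (Theorem~\ref{thm:key}). The proof uses a convex function on $L^1(\T)$ whose convexity is uniform when measured in $L^{2/5}(\T)$. This expresses a phenomenon found by Bourgain and Davis \cite{BD86}, who proved that martingale transforms map $L^2(L^1)$ to $L^2(L^q)$ for $q<1$ and applied this to analytic functions. We differentiate the convex function along a heat flow, as in Stein's Littlewood--Paley theory \cite{St70}. Each boundary line has its own heat flow, and the two estimates are joined by the bootstrap from Wolff's reiteration theorem \cite{Wo82}. The passage between weighted and pointwise estimates is a change of density argument in the tradition of Maurey \cite{Ma74}.

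\subsection{Several variables}
At the endpoint of lower smoothness, the convexity argument works in any dimension. If this endpoint is $L^1$ or $W^{m,1}$, it shows that the classical formula survives. The case $s=m$ of the following formula is Milman's theorem.

\begin{theorem}\label{thm:L1}
Let $d\geq1$ and $m\geq0$ be integers, let $s>m$, $p\in(1,\infty)$ and $\theta\in(0,1)$. Set $s_\theta=(1-\theta)m+\theta s$ and $\frac1{p_\theta}=1-\theta+\frac\theta p$. Then
\[
[W^{m,1}(\R^d),H^{s,p}(\R^d)]_\theta=H^{s_\theta,p_\theta}(\R^d).
\]
\end{theorem}

In Theorem~\ref{thm:torus} we describe $[L^\infty(\T^d),W^{1,2}(\T^d)]_\theta$, where again a supremum over weights appears.

One might hope to extend Theorem~\ref{thm:explicit} to several variables by treating each partial derivative separately. For the real method this is possible by a theorem of Peetre \cite{Pe74}, who asked for a complex version. This problem is discussed in \cite[Section 7]{LL24}, where a version under stronger hypotheses is obtained. Theorem~\ref{thm:peetre} shows that the complex version is false under Peetre's own hypotheses, already for the two partial derivatives on $C(\T^2)$.

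\subsection{Open questions}
Our arguments leave the following cases open.
\begin{itemize}
\item Do the complex and $\ell^2$-methods agree on $(C,C^1)$ and $(L^1,W^{1,1})$ in dimension $d\geq2$? Our proof uses that the adjoint of the derivative satisfies a chain rule, which is not true for the divergence.
\item What is $[C,C^m]_\theta$ on an interval for $m\geq2$?
\end{itemize}

\subsection{Structure}
\begin{itemize}
\item Section~\ref{sec:prelim} collects the facts on interpolation that we use.
\item Section~\ref{sec:hilbert} computes the interpolation norms of weighted Hilbert couples.
\item Section~\ref{sec:key} contains the central estimate for analytic families.
\item Theorems~\ref{thm:explicit} and \ref{thm:main} are proved in Section~\ref{sec:interval}.
\item Section~\ref{sec:several} treats several variables and Section~\ref{sec:peetre} treats intersections.
\end{itemize}

\subsection{Notation and conventions}
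Banach function spaces are as in \cite[Section 3]{LL24}. The norm of a space is taken to be infinite outside that space, and equalities of spaces include equivalence of norms. Subscripts on $\lesssim$ and $\eqsim$ list the parameters on which the constants depend.

A \emph{weight} is an almost everywhere positive function $v\in L^1(0,1)$. We write $v(x,y)=\int_x^yv$ and $L^2(v)=L^2(v\dd x)$. The torus $\T=\R/2\pi\Z$ carries the normalized Lebesgue measure, and $\abs{a}_r$ denotes the (quasi-)norm of $a$ in $L^r(\T)$. From now on we fix
\[
q:=2/5.
\]
A \emph{Laurent polynomial} is a finite sum $F(z)=\sum_{k\in\Z}\ee^{kz}u_k$. If its coefficients $u_k$ are functions of a variable $x$ and $s\in\R$, then $F_s(x)$ denotes the trigonometric polynomial $t\mapsto F(s+it)(x)$. Thus $\abs{F_s}_r$ is a function of $x$. Operators in the variable $x$, including the derivative $F\mapsto F'$, act on the coefficients.

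\section{Preliminaries}\label{sec:prelim}

\subsection{The complex method}
Let $(X_0,X_1)$ be a compatible couple of Banach spaces and $\theta\in(0,1)$. Besides the basic theory in \cite[Chapter 4]{BL76}, we use the following results.
\begin{enumerate}[(C1)]
\item\label{C1} Let $\breve X$ be a dense subspace of $X_0\cap X_1$ and $f\in\breve X$. Then there is a Laurent polynomial $F$ with coefficients in $\breve X$ such that $F(\theta)=f$ and
\[
\max_{j=0,1}\,\sup_{t\in\R}\,\nrm{F(j+it)}_{X_j}\lesssim_\theta\nrm{f}_{[X_0,X_1]_\theta}.
\]
This is Cwikel's periodic description \cite{Cw78}, in the form of \cite[Corollary 4.5 and Example 4.6]{LL24}.
\item\label{C2} If $X_0\cap X_1$ is dense in $X_0$ and $X_1$, then $[X_0,X_1]_\theta^*=[X_0^*,X_1^*]^\theta$ isometrically \cite[Theorem 4.5.1]{BL76}.
\item\label{C3} $[X_0,X_1]_\theta$ is isometrically the closure of $X_0\cap X_1$ in $[X_0,X_1]^\theta$ \cite{Be79}. The two spaces coincide if $X_0$ or $X_1$ is reflexive \cite[Theorem 4.3.1]{BL76}.
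\end{enumerate}

We also need the three lines lemma with an exponent below one.

\begin{lemma}\label{lem:lines}
Let $0<\alpha<\beta$. For a scalar Laurent polynomial $\varphi$ and $t\in\R$ we have
\[
\abs{\varphi(\alpha+it)}\lesssim_{\alpha,\beta}\abs{\varphi(i\,\cdot\,)}_q^{1-\alpha/\beta}\,\abs{\varphi(\beta+i\,\cdot\,)}_q^{\alpha/\beta}.
\]
\end{lemma}

\begin{proof}
The function $\log\abs\varphi$ is subharmonic on the cylinder $\R\times\T$. The harmonic measure of $(0,\beta)\times\T$ at $\alpha+it$ gives masses $1-\alpha/\beta$ and $\alpha/\beta$ to the two boundary circles, and its densities are bounded in terms of $\alpha$ and $\beta$. Now apply Jensen's inequality to $\log\abs{\varphi}^q$ on each circle.
\end{proof}

\subsection{The $\ell^2$-method}\label{subsec:l2}
Let $E_0$ and $E_1$ be as in Theorem~\ref{thm:main}. We equip $E_0$ and $W^1E_1$ with the sequence structures given by the norms
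\[
\nrm{(f_k)}_{E_0(\ell^2)}\qquad\text{and}\qquad\nrm{(f_k)}_{E_1(\ell^2)}+\nrm{(f_k')}_{E_1(\ell^2)}.
\]
The $\ell^2$-interpolation space $(E_0,W^1E_1)_{\theta,\ell^2}$ is the closure of $W^1E_1$ in the associated sequentially structured interpolation space, see \cite[Example 3.3 and Proposition 3.11]{LL24}. By the mean method formulation in \cite[Theorem 3.12]{LL24}, its norm is equivalent to
\begin{equation}\label{eq:mean}
\inf_{(f_k)}\Bigl(\nrm{S_0}_{E_0}+\nrm{S_1}_{E_1}+\nrm{(\ee^{-k(1-\theta)}f_k)}_{E_1(\ell^2)}\Bigr).
\end{equation}
If $f$ has mean zero, subtracting from each $f_k$ its mean increases $S_0$ by at most the constant $\nrm{S_0}_{L^1}$. After this change, the last term in \eqref{eq:mean} is bounded by a multiple of $\nrm{S_1}_{L^1}$. Splitting off the mean of a general $f$, we see that \eqref{eq:mean} is equivalent to the right-hand side of \eqref{eq:main}. So the two assertions of Theorem~\ref{thm:main} are indeed equivalent.

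\section{Weighted Hilbert couples}\label{sec:hilbert}
Let $v$ and $w$ be weights. We define an operator from $L^2(v)$ to $L^2(w)$ by
\[
Df:=\frac{f'}{w},\qquad \dom(D):=\Bigl\{f\in W^{1,1}:\int_0^1\frac{\abs{f'}^2}{w}<\infty\Bigr\}.
\]
Its domain consists of the functions $c+\int_0^x\varphi w$ with $c\in\C$ and $\varphi\in L^2(w)$. From this and Fubini's theorem one sees that $D$ is closed and densely defined, with adjoint
\[
D^*h=-\frac{h'}{v},\qquad \dom(D^*)=\Bigl\{h\in W^{1,1}:h(0)=h(1)=0,\ \int_0^1\frac{\abs{h'}^2}{v}<\infty\Bigr\}.
\]
Both domains embed compactly into $C$, the kernel of $D$ consists of the constants and $D^*$ is injective. Hence there are real orthonormal bases $(e_n)_{n\geq0}$ of $L^2(v)$ and $(\tilde e_n)_{n\geq1}$ of $L^2(w)$ and numbers $\lambda_n>0$ such that $e_0$ is constant and
\begin{equation}\label{eq:svd}
De_n=\lambda_n\tilde e_n,\qquad D^*\tilde e_n=\lambda_ne_n,\qquad n\geq1.
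\end{equation}
For a closed, densely defined operator $T$ we write $\abs T=(T^*T)^{1/2}$. All real powers of $\abs{T}$ are defined to be zero on $\ker T$.

For a measurable function $f$ we set
\[
[f]_{\theta,v,w}^2:=\iint_{0<x<y<1}\frac{\abs{f(x)-f(y)}^2}{v(x,y)^{1+\theta}\,w(x,y)^\theta}\,v(x)v(y)\dd x\dd y,
\]
so that $[f]_{\theta,\omega}=[f]_{\theta,\omega,1/\omega}$. Since the denominator is bounded, $[f]_{\theta,v,w}<\infty$ implies $f\in L^2(v)$. The point of the next proposition is that its constants do not depend on the weights.

\begin{proposition}\label{prop:hilbert}
Let $v$ and $w$ be weights and $\theta\in(0,1)$. For $f\in L^2(v)$ we have, with $S_0$ and $S_1$ as in \eqref{eq:S},
\[
[f]_{\theta,v,w}^2\eqsim_\theta\nrm[\big]{\abs D^\theta f}_{L^2(v)}^2\eqsim_\theta\inf_{(f_k)}\int_0^1\Bigl(S_0^2\,v+\frac{S_1^2}{w}\Bigr).
\]
\end{proposition}

\begin{proof}
For $t>0$ let
\[
K(t):=\inf_{g\in\dom(D)}\bigl(\nrm{f-g}_{L^2(v)}^2+t\nrm{Dg}_{L^2(w)}^2\bigr)=\sum_{n\geq1}\frac{t\lambda_n^2}{1+t\lambda_n^2}\abs{\langle f,e_n\rangle}^2.
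\]
The second quantity in the statement is a constant multiple of $\int_0^\infty t^{-\theta}K(t)\frac{\mathrm dt}t$, and the third equals $\sum_k\ee^{2k\theta}K(\ee^{-2k})$. These are equivalent because $K$ is nondecreasing.

To compare them with the first quantity we use $v(0,x)$ as a new variable. We may therefore assume that $v=1$, on a bounded interval. Put $\rho(x,y):=(y-x)\,w(x,y)$.

\textbf{Step 1:} We bound $[f]_{\theta,v,w}$ from above. Let $R_t$ be the set of pairs $x<y$ with $t/2<\rho(x,y)\leq t$. It suffices to show that
\begin{equation}\label{eq:shell}
\iint_{R_t}\frac{\abs{f(x)-f(y)}^2}{y-x}\dd x\dd y\lesssim K(t),
\end{equation}
as we can then multiply by $t^{-\theta}$ and sum over $t=2^k$, $k\in\Z$.

If $(x,y),(x,y')\in R_t$ and $y<y'$, then $y'-x<2(y-x)$. So the integral of $1/(y-x)$ over any section of $R_t$ with $x$ fixed is at most $\log2$, and the same holds with $y$ fixed. Hence \eqref{eq:shell} holds with $f-g$ on the left and $\nrm{f-g}_{L^2}^2$ on the right.

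For $g\in\dom(D)$ we have $\abs{g(x)-g(y)}^2\leq w(x,y)\int_x^y\abs{g'}^2/w$. By Fubini's theorem, it remains to prove for each $z$ that
\[
\iint_{x<z<y,\ \rho(x,y)\leq t}\frac{w(x,y)}{y-x}\dd x\dd y\leq3t.
\]
Write $a=z-x$ and $b=y-z$ and consider the part of the region where $a\leq b$. Let $c$ be the supremum of $a$ on this part, so that $\rho(z-c,z+c)\leq t$. Where $b\leq c$ the integrand is at most $t/(2cb)$, which contributes at most $t/2$. Where $b>c$ it is at most $t/b^2$, which contributes at most $t$. The part where $a>b$ is symmetric.

\textbf{Step 2:} For the converse we set
\[
\Omega(t):=\iint_{x<y,\ \rho(x,y)\leq t}\frac{\abs{f(x)-f(y)}^2}{y-x}\dd x\dd y.
\]
Since $\theta\int_0^\infty t^{-\theta}\Omega(t)\frac{\mathrm dt}t=[f]_{\theta,v,w}^2$, it suffices to show $K(t)\lesssim\Omega(4t)$.

Partition the interval from left to right into intervals $J_i=(x_{i-1},x_i)$, $1\leq i\leq n$, such that $\rho(x_{i-1},x_i)=t$ for $i<n$ and $\rho(x_{n-1},x_n)\leq t$. Let $m_i$ be the mean of $f$ on $J_i$. Then
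\begin{equation}\label{eq:variance}
\sum_{i=1}^n\int_{J_i}\abs{f-m_i}^2\leq\Omega(t).
\end{equation}
For $0<i<n$ put $\ell_i=\min\{\abs{J_i},\abs{J_{i+1}}\}$ and note that $\rho(x_i-\ell_i,x_i+\ell_i)\leq4t$. We average the inequality
\[
\tfrac13\abs{m_i-m_{i+1}}^2\leq\abs{m_i-f(x)}^2+\abs{f(x)-f(y)}^2+\abs{f(y)-m_{i+1}}^2
\]
over $x_i-\ell_i<x<x_i<y<x_i+\ell_i$. These squares are disjoint, so with \eqref{eq:variance} we obtain $\sum_i\ell_i\abs{m_i-m_{i+1}}^2\lesssim\Omega(4t)$.

For $0<i<n$ let $c_i$ be the mean of $f$ on the longer of $J_i$ and $J_{i+1}$, and put $c_0=m_1$ and $c_n=c_{n-1}$. Then
\[
\Sigma:=\sum_{i=1}^n\abs{J_i}\bigl(\abs{m_i-c_{i-1}}^2+\abs{m_i-c_i}^2\bigr)\leq2\sum_{i=1}^{n-1}\ell_i\abs{m_i-m_{i+1}}^2\lesssim\Omega(4t).
\]
Let $g$ satisfy $g(x_i)=c_i$, with $Dg$ constant on each $J_i$. On $J_i$ the values of $g$ lie on the segment from $c_{i-1}$ to $c_i$, so $\nrm{f-g}_{L^2}^2\leq2\Omega(t)+2\Sigma$. Moreover,
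\[
t\nrm{Dg}_{L^2(w)}^2=\sum_{i=1}^{n-1}\frac{t\,\abs{c_i-c_{i-1}}^2}{w(x_{i-1},x_i)}=\sum_{i=1}^{n-1}\abs{J_i}\,\abs{c_i-c_{i-1}}^2\leq2\Sigma.
\]
Thus $K(t)\lesssim\Omega(4t)$.
\end{proof}

The third expression in Proposition~\ref{prop:hilbert} shows that
\begin{equation}\label{eq:monotone}
[f]_{\theta,v,w}^2\lesssim_\theta c\,[f]_{\theta,\tilde v,\tilde w}^2\qquad\text{whenever }v\leq c\tilde v\text{ and }1/w\leq c/\tilde w.
\end{equation}

\section{An estimate for analytic families}\label{sec:key}

\subsection{A convex function on $L^1(\T)$}
The space $L^1(\T)$ has no equivalent uniformly convex norm. The following lemma provides a substitute.

\begin{lemma}\label{lem:convex}
There is an even, continuous function $B\colon L^1(\T)\to[0,\infty)$ with $B(a)\leq5\abs a_1^2$ and the following property. For each $b\in L^1(\T)$ there is a bounded $\R$-linear functional $\xi_b$ such that
\begin{equation}\label{eq:convex}
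B(a)\geq B(b)+\xi_b(a-b)+\tfrac1{32}\abs{a-b}_q^2,\qquad a\in L^1(\T).
\end{equation}
\end{lemma}

\begin{proof}
We define
\[
N(a):=\int_\T\bigl(\abs a_1^2+\abs{a(t)}^2\bigr)^{1/2}\dd t,\qquad B(a):=N(a)^2+\abs a_1^2.
\]
Then $\abs a_1\leq N(a)\leq2\abs a_1$. Put $\tilde a=a/\abs a_1$, with $\tilde a=0$ if $a=0$, and let
\[
u_a:=\frac{(1,\tilde a)}{(1+\abs{\tilde a}^2)^{1/2}},
\]
which takes values in the unit sphere of $\R\times\C=\R^3$.

Fix $a$ and $b$ and write $\alpha=\abs a_1$, $\beta=\abs b_1$ and $\delta=\abs{u_a-u_b}_2$. Define $\R$-linear functionals by
\[
\ell(h):=\re\int_\T h\,\overline{\sgn b},\qquad n(h):=\int_\T u_b\cdot(\ell(h),h).
\]
We have $\ell(b)=\beta$, $\ell(a)\leq\alpha$ and $n(b)=N(b)$. The first coordinate of $u_b$ is positive and $(\alpha,a)$ is a nonnegative multiple of $u_a$, so
\[
N(a)-n(a)\geq\int_\T\abs{(\alpha,a)}\,(1-u_a\cdot u_b)\geq\tfrac12\alpha\delta^2.
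\]
Using $N(a)^2\geq N(b)^2+2N(b)(N(a)-N(b))$ and $N(b)\geq\beta$, we get
\[
N(a)^2\geq N(b)^2+2N(b)\,n(a-b)+\alpha\beta\delta^2.
\]
Furthermore, $\alpha^2\geq\beta^2+2\beta\,\ell(a-b)+(\alpha-\beta)^2$. With $\xi_b=2N(b)n+2\beta\ell$ it follows that
\begin{equation}\label{eq:gap}
B(a)-B(b)-\xi_b(a-b)\geq(\alpha-\beta)^2+\alpha\beta\delta^2.
\end{equation}

It remains to estimate $a-b$. The cross product of $(1,\tilde a)$ and $(1,\tilde b)$ has length at least $\abs{\tilde a-\tilde b}$, and $\abs{u_a\times u_b}\leq\abs{u_a-u_b}$. Hence, pointwise on $\T$,
\[
\abs{\tilde a-\tilde b}\leq\abs{u_a-u_b}\,(1+\abs{\tilde a})(1+\abs{\tilde b}).
\]
If $\alpha\geq\beta$ we write $a-b=(\alpha-\beta)\tilde a+\beta(\tilde a-\tilde b)$, and otherwise we exchange $a$ and $b$. In both cases
\[
\abs{a-b}\leq\bigl(\abs{\alpha-\beta}+\sqrt{\alpha\beta}\,\abs{u_a-u_b}\bigr)(1+\abs{\tilde a})(1+\abs{\tilde b}).
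\]
H\"older's inequality with $\frac1q=\frac12+1+1$ gives $\abs{a-b}_q\leq4(\abs{\alpha-\beta}+\sqrt{\alpha\beta}\,\delta)$. Together with \eqref{eq:gap} this proves \eqref{eq:convex}.
\end{proof}

\subsection{The heat flow}
In this subsection $T$ is one of the following operators, which we regard as acting from $L^2(\mu)$ to $L^2(\nu)$.
\begin{enumerate}[(a)]
\item $T=D$, from $L^2(v)$ to $L^2(w)$.
\item $T=D^*$, from $L^2(w)$ to $L^2(v)$.
\item\label{it:grad} $T=\nabla$ with domain $W^{1,2}(\T^d)$, from $L^2(\T^d,v)$ to $L^2(\T^d\times\{1,\ldots,d\})$, where $v$ is smooth and positive.
\end{enumerate}
In each case $T$ is real and $\mu$ is finite. The essential property is the chain rule: if $u^1,\ldots,u^n\in\dom(T)$ are real and bounded and $\Phi\colon\R^n\to\R$ is smooth with $\Phi(0)=0$, then $\Phi(u)\in\dom(T)$ and
\begin{equation}\label{eq:chain}
T\Phi(u)=\sum_{j=1}^n\partial_j\Phi(u)\,Tu^j.
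\end{equation}
We write $P_\tau=\ee^{-\tau T^*T}$.

\begin{lemma}\label{lem:heat}
Let $G$ be a Laurent polynomial with coefficients in $L^2(\mu)$. Then
\[
\int_0^\infty\int\abs{TP_\tau G_0}_q^2\dd\nu\dd\tau\leq80\int\abs{G_0}_1^2\dd\mu.
\]
\end{lemma}

\begin{proof}
The function $G_0$ takes values in a finite-dimensional space of trigonometric polynomials. We identify this space with $\R^n$ through the real and imaginary parts of the coefficients. Let $B_\varepsilon$ be the convolution of $B$ on $\R^n$ with a smooth, even probability density supported in the ball of radius $\varepsilon$. By \eqref{eq:convex},
\[
B(b+h)+B(b-h)-2B(b)\geq\tfrac1{16}\abs h_q^2.
\]
This inequality passes to $B_\varepsilon$, so its Hessian satisfies $B_\varepsilon''(b)[h,h]\geq\frac1{16}\abs h_q^2$. Since $B_\varepsilon$ is even, its gradient vanishes at $0$.

Put $u_\tau=P_\tau G_0$. For $\tau>0$ its coordinates $u_\tau^j$ are bounded functions in $\dom(T^*T)$, which depend smoothly on $\tau$ in the supremum norm. By \eqref{eq:chain} with $\Phi=\partial_jB_\varepsilon$,
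\begin{align*}
-\frac{\mathrm d}{\mathrm d\tau}\int B_\varepsilon(u_\tau)\dd\mu
&=\sum_{j=1}^n\int\partial_jB_\varepsilon(u_\tau)\,T^*Tu_\tau^j\dd\mu\\
&=\int B_\varepsilon''(u_\tau)[Tu_\tau,Tu_\tau]\dd\nu\geq\frac1{16}\int\abs{Tu_\tau}_q^2\dd\nu.
\end{align*}
Integrating over $\tau>\tau_0$, using $B_\varepsilon\geq0$ and letting $\varepsilon\to0$, we obtain
\[
\int_{\tau_0}^\infty\int\abs{Tu_\tau}_q^2\dd\nu\dd\tau\leq16\int B(u_{\tau_0})\dd\mu\leq80\int\abs{u_{\tau_0}}_1^2\dd\mu.
\]
The lemma follows by letting $\tau_0\to0$.
\end{proof}

We deduce a three lines estimate in which one of the boundary norms is only an $L^1(\T)$-norm.

\begin{lemma}\label{lem:oneside}
Let $\kappa\in\{-1,1\}$ and let $0<\alpha<\beta$ with $\kappa\beta<1$. Let $G$ be a Laurent polynomial with coefficients in $\dom(\abs T^{\kappa\beta})$ and put
\[
M(s):=\sup_{t\in\R}\,\nrm[\big]{\abs T^{\kappa s}G(s+it)}_{L^2(\mu)}.
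\]
Then
\[
M(\alpha)\lesssim_{\alpha,\beta}\nrm[\big]{\abs{G_0}_1}_{L^2(\mu)}^{1-\alpha/\beta}\,M(\beta)^{\alpha/\beta}.
\]
\end{lemma}

\begin{proof}
For $\gamma<1$ the spectral theorem gives
\begin{equation}\label{eq:spectral}
\int_0^\infty\tau^{-\gamma}\nrm{TP_\tau g}_{L^2(\nu)}^2\dd\tau=2^{\gamma-1}\Gamma(1-\gamma)\,\nrm[\big]{\abs T^\gamma g}_{L^2(\mu)}^2.
\end{equation}
We apply Lemma~\ref{lem:lines} pointwise to $z\mapsto TP_\tau G(z)$. Since $\abs{\,\cdot\,}_q\leq\abs{\,\cdot\,}_2$, this yields
\[
\tau^{-\kappa\alpha}\abs{TP_\tau G(\alpha+it)}^2\lesssim_{\alpha,\beta}\bigl(\abs{TP_\tau G_0}_q^2\bigr)^{1-\alpha/\beta}\bigl(\tau^{-\kappa\beta}\abs{TP_\tau G_\beta}_2^2\bigr)^{\alpha/\beta}.
\]
Integrate with respect to $\mathrm d\nu\dd\tau$ and use H\"older's inequality. The left-hand side is computed by \eqref{eq:spectral} with $\gamma=\kappa\alpha$. The first factor on the right is estimated by Lemma~\ref{lem:heat}, and the second by Fubini's theorem and \eqref{eq:spectral} with $\gamma=\kappa\beta$.
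\end{proof}

\subsection{Joining the two boundary lines}
On an interval, Lemma~\ref{lem:oneside} applies to $T^*$ as well as to $T$. This gives the central estimate.

\begin{theorem}\label{thm:key}
Let $v$ and $w$ be weights, let $T\in\{D,D^*\}$ and let $\theta\in(0,1)$. For every Laurent polynomial $F$ with coefficients in $\dom(T)$ we have
\[
\nrm[\big]{\abs T^\theta F(\theta)}_{L^2(\mu)}^2\lesssim_\theta\int\abs{F_0}_1^2\dd\mu+\int\abs{TF_1}_1^2\dd\nu.
\]
\end{theorem}

\begin{proof}
Denote the right-hand side by $A^2$ and put $\beta=(1+\theta)/2$. For $s\in(0,1)$ the number $M(s):=\sup_t\nrm{\abs T^sF(s+it)}_{L^2(\mu)}$ is finite. Lemma~\ref{lem:oneside} with $\kappa=1$ gives
\[
M(\theta)\lesssim_\theta A^{1-\theta/\beta}M(\beta)^{\theta/\beta}.
\]
Next let $G(z):=TF(1-z)$. Then $\abs{G_0}_1=\abs{TF_1}_1$ and, by \eqref{eq:svd},
\[
\sup_{t\in\R}\,\nrm[\big]{\abs{T^*}^{-s}G(s+it)}_{L^2(\nu)}=M(1-s).
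\]
Lemma~\ref{lem:oneside} for $T^*$, with $\kappa=-1$ and the parameters $1-\beta<1-\theta$, therefore gives
\[
M(\beta)\lesssim_\theta A^{1/2}M(\theta)^{1/2}.
\]
Combining the two inequalities, we conclude that $M(\theta)\lesssim_\theta A$.
\end{proof}

\section{Interpolation on an interval}\label{sec:interval}
Let $g_0,g_1\in L^1$ with $g_0,g_1\geq1$. We say that a function $f$ with $f/g_0\in L^\infty$ is \emph{dominated by $(g_0,g_1)$ with constant $c$} if
\begin{equation}\label{eq:dominated}
[f]_{\theta,v,w}^2\leq c^2\int_0^1\Bigl(g_0^2\,v+\frac{g_1^2}{w}\Bigr)\qquad\text{for all weights $v$ and $w$}.
\end{equation}
This condition links the two interpolation methods. It holds with a constant depending only on $\theta$ in each of the following cases.
\begin{enumerate}[(D1)]
\item\label{D1} There is a sequence $(f_k)$ with $S_0\leq g_0$ and $S_1\leq g_1$.
\item\label{D2} $f=F(\theta)$ for a Laurent polynomial $F$ with coefficients in $W^{1,1}$ such that $\abs{F_0}_1\leq g_0$ and $\abs{F_1'}_1\leq g_1$.
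\end{enumerate}
The first case is contained in Proposition~\ref{prop:hilbert}. In the second, the derivatives of the coefficients of $F$ are bounded by multiples of $g_1$. So the coefficients lie in $\dom(D)$ whenever the right-hand side of \eqref{eq:dominated} is finite, and Theorem~\ref{thm:key} and Proposition~\ref{prop:hilbert} apply.

The next proposition goes in the opposite direction. Let $Y_0$ be the space of functions $u$ with norm $\nrm{u/g_0}_{L^\infty}<\infty$, and $Y_1$ the space of all $u\in W^{1,1}$ with seminorm $\nrm{u'/g_1}_{L^\infty}<\infty$, both taken modulo constants.

\begin{proposition}\label{prop:converse}
Let $f$ be dominated by $(g_0,g_1)$ with constant $1$.
\begin{enumerate}[(i)]
\item\label{it:square} There is a sequence $(f_k)$ in $W^{1,1}$ with $S_j\lesssim_\theta g_j$ almost everywhere for $j=0,1$.
\item\label{it:upper} We have $\nrm f_{[Y_0,Y_1]^\theta}\lesssim_\theta1$.
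\end{enumerate}
\end{proposition}

\begin{proof}
For \ref{it:square}, let $\varphi_0,\varphi_1\in L^\infty$ be bounded below by a positive constant. Using \eqref{eq:dominated} and Proposition~\ref{prop:hilbert} with the weights $v=\varphi_0/g_0$ and $w=g_1/\varphi_1$, we find
\begin{equation}\label{eq:tested}
\inf_{(f_k)}\sum_{j=0,1}\int_0^1\frac{S_j^2}{g_j}\,\varphi_j\leq C_\theta\sum_{j=0,1}\int_0^1g_j\varphi_j.
\end{equation}
Let $\mc K$ be the set of all $(\sigma_0,\sigma_1)\in L^1(0,1;\R^2)$ for which some sequence $(f_k)$ satisfies $S_j^2/g_j\leq\sigma_j$ for $j=0,1$. This set is nonempty, convex and stable under the addition of nonnegative functions.

It is also closed. Indeed, let $\sigma^n\to\sigma$ with $\sigma^n\in\mc K$, and choose corresponding sequences $(f_k^n)_k$. The pairs
\[
\bigl((\ee^{k\theta}(f-f_k^n))_k,\ (\ee^{-k(1-\theta)}(f_k^n)')_k\bigr)
\]
are bounded in the Hilbert space $L^2(1/g_0;\ell^2)\oplus L^2(1/g_1;\ell^2)$. By Mazur's lemma, after passing to convex combinations and a subsequence, we may assume that these pairs and $\sigma^n$ converge in norm and almost everywhere. The limit pair comes from a sequence $(f_k)$, because $D$ is closed for $v=1/g_0$ and $w=g_1$. Hence $\sigma\in\mc K$.

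Suppose that $(C_\theta g_0,C_\theta g_1)\notin\mc K$. By the Hahn--Banach theorem there are $\varphi_0,\varphi_1\in L^\infty$, necessarily nonnegative, such that
\[
\inf_{\sigma\in\mc K}\sum_{j=0,1}\int_0^1\sigma_j\varphi_j>C_\theta\sum_{j=0,1}\int_0^1g_j\varphi_j.
\]
This remains true after adding a small positive constant to $\varphi_0$ and $\varphi_1$, contradicting \eqref{eq:tested}. So there is a sequence with $S_j^2\leq C_\theta g_j^2$ for $j=0,1$.

For \ref{it:upper}, let $Z_1=L^1(g_1)$ and let $Z_0$ be the space of all $h\in W^{1,1}$ with $h(0)=h(1)=0$ and $\nrm h_{Z_0}:=\int_0^1\abs{h'}g_0<\infty$. Then $Z_0$ is densely embedded in $Z_1$. For $h\in Z_0$ we use the pairing $-\int_0^1uh'$, which equals $\int_0^1u'h$ if $u\in Y_1$. It identifies $Z_j^*$ isometrically with $Y_j$. By \ref{C2} it suffices to show
\begin{equation}\label{eq:pairing}
\Bigl\lvert\int_0^1fh'\Bigr\rvert\lesssim_\theta1\qquad\text{for }h\in Z_0\text{ with }\nrm h_{[Z_1,Z_0]_{1-\theta}}\leq1.
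\end{equation}

By \ref{C1} there is a Laurent polynomial $H$ with coefficients in $Z_0$ such that $H(1-\theta)=h$ and $\nrm{H(it)}_{Z_1}+\nrm{H(1+it)}_{Z_0}\lesssim_\theta1$. For small $\varepsilon>0$, the functions
\[
h_0:=\varepsilon+\abs{H_1'}_1,\qquad h_1:=\varepsilon+\abs{H_0}_1
\]
satisfy $\int_0^1(g_0h_0+g_1h_1)\lesssim_\theta1$ by Fubini's theorem. Both $v:=h_0/g_0$ and $w:=g_1/h_1$ are weights, and
\[
\int_0^1\Bigl(g_0^2v+\frac{g_1^2}w\Bigr)=\int_0^1\Bigl(\frac{h_0^2}v+h_1^2w\Bigr)=\int_0^1(g_0h_0+g_1h_1)\lesssim_\theta1.
\]
By \eqref{eq:dominated} and Proposition~\ref{prop:hilbert}, the bound on the first integral gives $\nrm{\abs D^\theta f}_{L^2(v)}\lesssim_\theta1$. The bound on the second shows that the coefficients of $H$ lie in $\dom(D^*)$, and Theorem~\ref{thm:key} gives $\nrm{\abs{D^*}^{1-\theta}h}_{L^2(w)}\lesssim_\theta1$. Finally, by \eqref{eq:svd} and the Cauchy--Schwarz inequality,
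\[
\Bigl\lvert\int_0^1fh'\Bigr\rvert=\Bigl\lvert\int_0^1f\,(D^*h)\,v\Bigr\rvert\leq\nrm[\big]{\abs D^\theta f}_{L^2(v)}\nrm[\big]{\abs{D^*}^{1-\theta}h}_{L^2(w)},
\]
which proves \eqref{eq:pairing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Subsection~\ref{subsec:l2} it suffices to prove \eqref{eq:main}. Let $f\in W^1E_1$.

First suppose that $\nrm f_{[E_0,W^1E_1]_\theta}\leq1$, so in particular $\nrm f_{E_0}\lesssim1$. Take $F$ as in \ref{C1} and put
\begin{equation}\label{eq:g}
g_0:=1+\abs{F_0}_1,\qquad g_1:=1+\abs{F_1'}_1.
\end{equation}
By Minkowski's inequality, $\nrm{g_j}_{E_j}\lesssim1$. By \ref{D2} and Proposition~\ref{prop:converse}\ref{it:square} there is a sequence $(f_k)$ with $S_j\lesssim_\theta g_j$. So the right-hand side of \eqref{eq:main} is bounded by a constant.

Conversely, suppose that the right-hand side of \eqref{eq:main} is less than $1$, and choose $(f_k)$ with $\nrm{S_0}_{E_0}+\nrm{S_1}_{E_1}\leq1$. Take $\varepsilon>0$ with $\varepsilon\nrm{f'}_{E_1}\leq1$ and put
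\[
g_0:=1+S_0,\qquad g_1:=1+S_1+\varepsilon\abs{f'}.
\]
Then $f\in Y_0\cap Y_1$. By \ref{D1}, Proposition~\ref{prop:converse}\ref{it:upper} and \ref{C3} we have $\nrm f_{[Y_0,Y_1]_\theta}\lesssim_\theta1$. Since $\nrm{g_j}_{E_j}\lesssim1$, the map $u\mapsto u-\int_0^1u$ has norm $\lesssim1$ from $Y_0$ to $E_0$ and from $Y_1$ to $W^1E_1$. Interpolating this map and adding back the mean of $f$, we conclude that $\nrm f_{[E_0,W^1E_1]_\theta}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Given $\omega$, we use \eqref{eq:svd} with $v=\omega$ and $w=1/\omega$. Let $\ell^2_s$ be the space of sequences $(c_n)_{n\geq1}$ with $\sum_n\lambda_n^{2s}\abs{c_n}^2<\infty$. Both complex methods produce $\ell^2_\theta$ from $(\ell^2_0,\ell^2_1)$.

For \ref{it:C}, note that if $\int_0^1\omega\leq1$, then $f\mapsto(\langle f,e_n\rangle)_{n\geq1}$ is a contraction from $L^\infty$ to $\ell^2_0$ and from $W^{1,\infty}$ to $\ell^2_1$. Interpolation and Proposition~\ref{prop:hilbert} give ``$\gtrsim$''.

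Conversely, suppose that the supremum is at most $1$. Let $v$ and $w$ be weights with $c:=\int_0^1(v+1/w)<\infty$ and put $\omega=(v+1/w)/c$. Then $\int_0^1\omega=1$ and $\omega^{-1}\leq cw\in L^1$, so \eqref{eq:monotone} gives $[f]_{\theta,v,w}^2\lesssim_\theta c$. Thus $f$ is dominated by $(1,1)$, and ``$\lesssim$'' follows from Proposition~\ref{prop:converse}\ref{it:upper} by splitting off the mean.

To identify $[C,C^1]_\theta$, fix a probability density $\psi\in C_c^\infty(0,1)$ and set
\[
A_\varepsilon f(x):=\int_0^1f((1-\varepsilon)x+\varepsilon y)\psi(y)\dd y,\qquad \varepsilon\in(0,1).
\]
These operators are contractions from $L^\infty$ to $C$ and from $W^{1,\infty}$ to $C^1$, and $A_\varepsilon f\to f$ in $C^1$ as $\varepsilon\to0$ for $f\in C^1$. Hence the norms of $[C,C^1]_\theta$ and $[L^\infty,W^{1,\infty}]_\theta$ agree on $C^1$, and \ref{C3} finishes the proof of \ref{it:C}.

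For \ref{it:L}, note that if $\int_0^1\omega^{-1}\leq1$, then $L^2(\omega)\hookrightarrow L^1$ contractively. So the map sending $(c_n)$ to $u-\int_0^1u$, where $u=\sum_{n\geq1}c_ne_n$, has norm at most $2$ from $\ell^2_0$ to $L^1$ and from $\ell^2_1$ to $W^{1,1}$. Interpolation and Proposition~\ref{prop:hilbert} give ``$\lesssim$''.

Conversely, let $\nrm f_{[L^1,W^{1,1}]_\theta}\leq1$ and assume first that $f\in W^{1,1}$. Define $g_0$ and $g_1$ by \eqref{eq:g}. Then $c:=\int_0^1(g_0+g_1)\lesssim_\theta1$, and $\omega:=c/(g_0+g_1)$ is bounded with $\int_0^1\omega^{-1}=1$. By \ref{D2},
\[
[f]_{\theta,\omega}^2\lesssim_\theta\int_0^1(g_0^2+g_1^2)\,\omega\leq c^2.
\]
A general $f$ can be written as $\sum_{n\geq1}2^{-n}u_n$, where the $u_n\in W^{1,1}$ have interpolation norm $\lesssim1$. This series also converges almost everywhere. Choose $\omega_n$ for $u_n$ as above and put $\omega^{-1}=\sum_n2^{-n}\omega_n^{-1}$. Then $\int_0^1\omega^{-1}=1$ and $\omega\leq2^n\omega_n$, so by \eqref{eq:monotone}
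\[
[f]_{\theta,\omega}\leq\sum_{n\geq1}2^{-n}[u_n]_{\theta,\omega}\lesssim_\theta\sum_{n\geq1}2^{-n/2}.\qedhere
\]
\end{proof}

\begin{example}\label{ex:cantor}
Let $K$ be the ternary Cantor set, let $\theta=\log2/\log3$, let $f$ be the Cantor function and let $g=\dist(\,\cdot\,,K)^\theta$. On every interval the oscillation of $f$ is at most a fixed multiple of that of $g$. Nevertheless, $g$ belongs to $[L^\infty,W^{1,\infty}]^\theta$ and $f$ does not.
\end{example}

\begin{proof}
If an interval $J$ misses $K$, then $f$ is constant on $J$. Otherwise the oscillation of $g$ on $J$ is comparable to $\abs J^\theta$, and $f$ is $\theta$-H\"older continuous.

The functions $z\mapsto\ee^{(z-\theta)^2}(\varepsilon+\dist(\,\cdot\,,K))^z$ show that $(\varepsilon+\dist(\,\cdot\,,K))^\theta$ is bounded in the interpolation space for $\varepsilon\in(0,1)$. So $g$ belongs to it by Theorem~\ref{thm:explicit} and Fatou's lemma.

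Let $\mu_n$ be the uniform probability measure on the $n$-th stage of the construction of $K$. For $k\leq n$ let $r_k$ be $1$ or $-1$ according to whether the $k$-th ternary digit is $2$ or $0$. The $r_k$ are orthonormal in $L^2(\mu_n)$, and
\[
a_k(u):=\int ur_k\dd\mu_n=\int_{\{r_k=-1\}}\bigl(u(x+2\cdot3^{-k})-u(x)\bigr)\dd\mu_n(x).
\]
Hence $\nrm{(a_k(u))}_{\ell^2}\leq\nrm u_{L^\infty}$ and $3^k\abs{a_k(u)}\leq\nrm{u'}_{L^\infty}$. By interpolation, the norm of $u$ dominates the $\ell^{2/(1-\theta)}$-norm of $(3^{k\theta}a_k(u))_{k=1}^n$, uniformly in $n$. But $3^{k\theta}a_k(f)=\frac12$ for all $k\leq n$.
\end{proof}

\section{Interpolation in several variables}\label{sec:several}

\subsection{The endpoint $L^1$}
In the proof of Theorem~\ref{thm:L1} we replace the heat flow by a martingale, taken with respect to a measure that depends on the analytic family. Constants in this subsection may depend on $d$, $m$, $s$, $p$ and $\theta$. We use two known results.

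First, $F^m_{1,2}(\R^d)\hookrightarrow W^{m,1}(\R^d)$ and $[F^m_{1,2}(\R^d),H^{s,p}(\R^d)]_\theta=H^{s_\theta,p_\theta}(\R^d)$, see \cite{FJ90} or \cite[Theorem 9.1]{KMM07}. This gives the embedding ``$\hookleftarrow$'' in Theorem~\ref{thm:L1}.

Second, let $\Omega_kf(x)$ be the supremum of $\inf_{c\in\C}\frac1{\abs Q}\int_Q\abs{f-c}$ over all cubes $Q\ni x$ of side length $2^{-k}$. By Dorronsoro's theorem \cite{Do85}, for $s\in(0,1)$, $p\in(1,\infty)$ and $f\in L^p(\R^d)$,
\begin{equation}\label{eq:dorronsoro}
\nrm f_{H^{s,p}}\eqsim\nrm f_{L^p}+\nrm{(2^{ks}\Omega_kf)_{k\in\Z}}_{L^p(\ell^2)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
It remains to prove ``$\hookrightarrow$''. By applying the derivatives of order at most $m$ and replacing $s$ by $s-m$, we may assume $m=0$. Let $f\neq0$ be a Schwartz function with $\nrm f_{[L^1,H^{s,p}]_\theta}\leq1$. By density it suffices to show $\nrm f_{H^{\theta s,p_\theta}}\lesssim1$. By \ref{C1}, there is a Laurent polynomial $F$ with Schwartz coefficients such that $F(\theta)=f$ and
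\[
\nrm{F(it)}_{L^1}+\nrm{F(1+it)}_{H^{s,p}}\lesssim1,\qquad t\in\R.
\]

\textbf{Step 1:} Assume $s<1$. Let $\mc M$ be the Hardy--Littlewood maximal operator and put
\[
g:=\abs{F_0}_1,\qquad G:=(\mc M\sqrt g)^2,\qquad w:=1/G.
\]
Then $g\leq G$ and $\nrm G_{L^1}\lesssim\nrm g_{L^1}\lesssim1$. By the Coifman--Rochberg theorem \cite{CR80}, $G^{1/4}$ is an $A_1$-weight with a constant depending only on $d$. With Jensen's inequality this gives, for every cube $Q$,
\begin{equation}\label{eq:RH}
\nrm w_{L^\infty(Q)}\lesssim\Bigl(\frac1{\abs Q}\int_QG^{1/4}\Bigr)^{-4}\leq\frac1{\abs Q}\int_Qw.
\end{equation}

Take the usual $3^d$ shifted dyadic systems $\mc D$, so that every cube of side length $2^{-k}$ lies in a cube of side length $2^{-k+2}$ from one of them. For each system let $\mathbb E_k$ be the conditional expectation with respect to $w\dd x$ onto the cubes of side length $2^{-k}$, and let $d_k^{\mc D}=\mathbb E_{k+1}-\mathbb E_k$. For locally integrable $u$ we have
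\[
\abs{d_k^{\mc D}u}\lesssim\Omega_ku\lesssim\sum_{\mc D'}\sum_{j\geq k-2}\mc M(d_j^{\mc D'}u).
\]
The first inequality follows from \eqref{eq:RH}. The second follows from the identity $u-\mathbb E_{k-2}u=\sum_{j\geq k-2}d_j^{\mc D}u$, which holds almost everywhere. By \eqref{eq:dorronsoro}, Young's inequality and the Fefferman--Stein maximal inequality, we obtain
\begin{equation}\label{eq:martingalenorm}
\nrm u_{H^{s,p}}\eqsim\nrm u_{L^p}+\sum_{\mc D}\nrm{(2^{ks}d_k^{\mc D}u)_k}_{L^p(\ell^2)},
\end{equation}
with constants independent of $w$. The same holds for $(\theta s,p_\theta)$ in place of $(s,p)$.

Fix $\mc D$ and put $b_k:=\abs{d_k^{\mc D}F_0}_q$ and $c_k:=\abs{d_k^{\mc D}F_1}_1$. We apply \eqref{eq:convex} with $a=\mathbb E_{k+1}F_0$ and $b=\mathbb E_kF_0$. The linear term integrates to zero against $w$ on each cube of side length $2^{-k}$, so
\[
\frac1{32}\int_{\R^d}b_k^2\,w\leq\int_{\R^d}B(\mathbb E_{k+1}F_0)\,w-\int_{\R^d}B(\mathbb E_kF_0)\,w.
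\]
Since $B$ is convex, each integral on the right lies between $0$ and $\int B(F_0)w\leq5\int g^2w\leq5\nrm g_{L^1}$. Summing over $k$ and using the Cauchy--Schwarz inequality, we get
\[
\nrm{(b_k)_k}_{L^1(\ell^2)}\leq\nrm G_{L^1}^{1/2}\Bigl(\sum_{k\in\Z}\int_{\R^d}b_k^2\,w\Bigr)^{1/2}\lesssim1.
\]
By Minkowski's inequality and \eqref{eq:martingalenorm}, we also have $\nrm{(2^{ks}c_k)_k}_{L^p(\ell^2)}\lesssim1$. Lemma~\ref{lem:lines} gives
\[
2^{k\theta s}\abs{d_k^{\mc D}f}\lesssim b_k^{1-\theta}(2^{ks}c_k)^\theta,
\]
so $\nrm{(2^{k\theta s}d_k^{\mc D}f)_k}_{L^{p_\theta}(\ell^2)}\lesssim1$ by H\"older's inequality. Since $[L^1,L^p]_\theta=L^{p_\theta}$, we have $\nrm f_{L^{p_\theta}}\lesssim1$, and \eqref{eq:martingalenorm} yields $\nrm f_{H^{\theta s,p_\theta}}\lesssim1$.

\textbf{Step 2:} Let $s>0$ be arbitrary. Put $A_0=L^1(\R^d)$ and $A_\eta=H^{\eta s,p_\eta}(\R^d)$ for $\eta\in(0,1]$. The numbers $M(\eta):=\sup_t\nrm{F(\eta+it)}_{A_\eta}$ are finite, and $M(0)+M(1)\lesssim1$. Choose $0<\alpha<\beta<\theta$ with $\beta s<1$. By Step 1, $A_\alpha=[A_0,A_\beta]_{\alpha/\beta}$, and hence $M(\alpha)\lesssim M(\beta)^{\alpha/\beta}$. The classical formula for the couple $(A_\alpha,A_1)$ gives
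\[
M(\eta)\lesssim M(\alpha)^{(1-\eta)/(1-\alpha)},\qquad\eta\in\{\beta,\theta\}.
\]
Taking $\eta=\beta$ we conclude that $M(\alpha)\lesssim1$, and then $M(\theta)\lesssim1$.
\end{proof}

\subsection{The endpoint $L^\infty$}
If the endpoint of higher smoothness is a Hilbert space, then Lemma~\ref{lem:oneside} is needed on one boundary line only. For a smooth, positive function $v$ on $\T^d$, let $L_v=-v^{-1}\Delta$, which is a nonnegative self-adjoint operator on $L^2(v)$. For the real method, the problem of describing spaces of the following kind is raised in \cite{Cu26}.

\begin{theorem}\label{thm:torus}
Let $\theta\in(0,1)$. For $f\in L^2(\T^d)$ we have
\[
\nrm f_{[L^\infty(\T^d),W^{1,2}(\T^d)]_\theta}\eqsim_{\theta,d}\nrm f_{L^2(\T^d)}+\sup_v\,\nrm{L_v^{\theta/2}f}_{L^2(v)},
\]
where $v$ runs over the smooth, positive probability densities on $\T^d$.
\end{theorem}

\begin{proof}
The inequality ``$\gtrsim$'' follows by interpolating the expansion in eigenfunctions of $L_v$, as in the proof of Theorem~\ref{thm:explicit}\ref{it:C}.

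For the converse, let $Z_0$ and $Z_1$ be the subspaces of $L^1(\T^d)$ and $W^{-1,2}(\T^d)$ of elements with mean zero. By \ref{C2} and \ref{C3} it suffices to estimate $\int fh$ for smooth $h$ with mean zero and $\nrm h_{[Z_0,Z_1]_\theta}\leq1$. Take $H$ with $H(\theta)=h$ as in \ref{C1}, with smooth coefficients of mean zero. The function $\abs{H_0}_1$ is continuous and its integral is $\lesssim_\theta1$. So there is an admissible $v$ with $\abs{H_0}_1\lesssim_\theta v$.

Put $G=H/v$. Its coefficients are orthogonal to the constants in $L^2(v)$, we have $\abs{G_0}_1\lesssim_\theta1$, and
\[
\nrm{L_v^{-1/2}G(1+it)}_{L^2(v)}=\sup_{\nrm{\nabla u}_{L^2}\leq1}\Bigl\lvert\int_{\T^d}H(1+it)\,u\Bigr\rvert\lesssim_{\theta,d}1.
\]
For the operator $T$ in \ref{it:grad} we have $T^*T=L_v$. Lemma~\ref{lem:oneside} with $\kappa=-1$, $\alpha=\theta$ and $\beta=1$ gives $\nrm{L_v^{-\theta/2}G(\theta)}_{L^2(v)}\lesssim_{\theta,d}1$. Therefore
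\[
\Bigl\lvert\int_{\T^d}fh\Bigr\rvert=\Bigl\lvert\int_{\T^d}f\,G(\theta)\,v\Bigr\rvert\lesssim_{\theta,d}\nrm{L_v^{\theta/2}f}_{L^2(v)}.\qedhere
\]
\end{proof}

\section{Interpolation of intersections}\label{sec:peetre}
Peetre \cite[Korollar 1.1]{Pe74} proved the identity
\[
(X,Y\cap Z)_{\theta,p}=(X,Y)_{\theta,p}\cap(X,Z)_{\theta,p}
\]
when $(X,Y)$ is quasilinearizable by operators that are uniformly bounded on $Z$. The model case is that $Y$ and $Z$ are the domains of the generators of two commuting bounded semigroups on $X$. We consider the translation groups on $X=C(\T^2)$, so that
\[
Y=\{f\in X:\partial_1f\in X\},\qquad Z=\{f\in X:\partial_2f\in X\}.
\]
Here the quasilinearizing operators $\lambda(\lambda+\partial_1)^{-1}$, $\lambda>0$, are averages of translations and hence contractions on $X$, $Y$ and $Z$.

The next theorem shows that the identity fails for the complex method. In particular, the boundedness on sequence structures in \cite[Theorem 7.1]{LL24} cannot be weakened to uniform boundedness. The idea of using a trace to obstruct an interpolation identity is taken from Curc\u a \cite{Cu24}.

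\begin{theorem}\label{thm:peetre}
For $X$, $Y$ and $Z$ as above and every $\theta\in(0,1)$ we have
\[
[X,Y\cap Z]_\theta\neq[X,Y]_\theta\cap[X,Z]_\theta.
\]
\end{theorem}

\begin{proof}
By the open mapping theorem it suffices to show that the norms are not equivalent. For $(x,y)\in\T^2$ let $u\in[-\pi,\pi)$ represent $x-y$. Fix $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$ and define
\[
f_N(x,y):=\sum_{k=1}^N2^{-k\theta}\psi(2^ku)\,\ee^{i2^kx},\qquad\delta(u):=\bigl(4^{-N}+\sin^2(u/2)\bigr)^{1/2}.
\]
Both functions are smooth, $\delta(u)\eqsim2^{-N}+\abs u$ and $\abs{\delta'}\leq1$. Only the terms with $2^k\abs u<1$ contribute to $f_N$. So, uniformly in $N$,
\[
\abs{f_N}\lesssim1,\qquad\abs{\nabla f_N}\lesssim\delta(u)^{\theta-1},\qquad\abs{f_N(x,y)-f_N(y,y)}\lesssim\delta(u)^\theta,
\]
where the third estimate follows by integrating the second. Consequently the function
\[
F(z)(x,y):=\ee^{(z-\theta)^2}\Bigl(f_N(y,y)+\bigl(f_N(x,y)-f_N(y,y)\bigr)\,\delta(u)^{z-\theta}\Bigr)
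\]
satisfies $F(\theta)=f_N$ and $\nrm{F(it)}_X+\nrm{F(1+it)}_Y\lesssim1$. Thus $(f_N)$ is bounded in $[X,Y]_\theta$. Using $f_N(x,x)$ in place of $f_N(y,y)$, we see that it is also bounded in $[X,Z]_\theta$.

On the other hand, $Y\cap Z=C^1(\T^2)$. So restriction to the diagonal is bounded from $X$ to $L^2(\T)$ and from $Y\cap Z$ to $W^{1,2}(\T)$. By interpolation,
\[
\nrm{f_N}_{[X,Y\cap Z]_\theta}\gtrsim\Bigl\lVert\sum_{k=1}^N2^{-k\theta}\ee^{i2^kx}\Bigr\rVert_{H^{\theta,2}(\T)}\eqsim\sqrt N.\qedhere
\]
\end{proof}

\end{document}
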